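\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{hypoth}[prop]{Hypotheses}
\newtheorem{definition}[prop]{Definition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Angle}{Angle}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathfrak{T}}

\title{A short proof of graininess for Kakeya-type sets in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth proved that if tubes of radius 1 and length $N$ in $\RR^3$ cover a set of volume $N^{3-\sigma}$ uniformly, with three separated directions through each point, then they group into $1 \times N^\sigma \times N^\sigma$ slabs. We give a short, self-contained proof of his theorem, with polynomial dependence on the parameters and with fewer hypotheses. We model the tubes by the level sets of a polynomial instead of its zero set. The geometry of these level sets can be controlled using polynomials in one variable.
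\end{abstract}

\maketitle

The polynomial method of Dvir \cite{D} and of Guth and Katz \cite{GK} gives short proofs of incidence theorems for lines. For example, lines in $\RR^3$ with very many triple intersections must cluster in planes. In \cite{G}, Guth proved a counterpart for tubes, known as the graininess theorem. His proof is much longer than the proof for lines, mainly because it has to describe the local shape of an algebraic surface of high degree.

In this paper we prove the graininess theorem by an argument about as long as the one for lines. It uses linear algebra, elementary probability, and one classical inequality for polynomials in one variable, whose proof we include.

\subsection{Planiness and graininess}

Katz, {\L}aba, and Tao \cite{KLT} found these two properties in hypothetical Kakeya sets of dimension close to $5/2$. A family of tubes is plany if the tubes through a typical unit cube $Q$ are nearly parallel to a plane $\pi(Q)$. It is grainy if $\pi(Q)$ stays nearly constant as $Q$ moves a long way along a tube. Planiness in general follows from the multilinear Kakeya inequality \cite{BCT}, and \cite{G} proves graininess with no restriction on the dimension.

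Later decompositions into grains have used polynomial partitioning. Guth and Zahl \cite{GZ} obtain grains that are neighborhoods of varieties of bounded degree. The result closest to \cite{G} is the variant that Wang and Zahl prove as part of their solution of the Kakeya set conjecture in $\RR^3$ \cite{WZ}. It is adapted to their induction, and it allows losses of a small power of $N$, both in the size of the grains and in the proportion of the set retained. The theorem of \cite{G} has no such losses. The streamlined proof of the Kakeya set conjecture in \cite{GWZ} no longer needs the polynomial partitioning step.

\subsection{Statement of results}

The axis of a tube $T$ is its full central line, and $v(T)$ is a unit vector along the axis. All angles are unoriented. We write $A \lesssim B$ if $A \le CB$ for an absolute constant $C$.

\begin{hypoth} \label{hyp}
Let $E > 1$, $N \ge 1$, and $\rho \ge 3$. We are given a finite family $\TT$ of tubes in $\RR^3$, each of radius 1 and length $EN$, and a family $X$ of $N^{3-\sigma}$ disjoint unit cubes, with the following properties.
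\begin{enumerate}
\item The number of cubes of $X$ meeting any one tube of $\TT$ lies in $[N, EN]$.
\item The number of tubes of $\TT$ meeting any one cube of $X$ lies in $[\rho, E\rho]$.
\item Given $Q \in X$ and two unit vectors, the tubes that make an angle at least $1/E$ with both vectors form at least a fraction $1/E$ of the tubes meeting $Q$.
\end{enumerate}
\end{hypoth}

\begin{theorem} \label{main}
Assume Hypotheses \ref{hyp}, and let $0 < \epsilon < 1$. There is a number $K \lesssim E^{17} \epsilon^{-20}$, depending only on $E$ and $\epsilon$, and there are planes $\pi(Q)$ through the cubes $Q \in X$, with the following properties.
\begin{enumerate}
\item[(a)] (Planiness) For at least $(1-\epsilon)|X|$ cubes $Q$, the bound
$$ \Angle(v(T), \pi(Q)) \le K N^{-\sigma} $$
holds for at least a fraction $1-\epsilon$ of the tubes $T \in \TT$ meeting $Q$.
\item[(b)] (Graininess) For at least a fraction $1-\epsilon$ of the intersecting pairs $(Q,T) \in X \times \TT$, the bound
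$$ \Angle(\pi(Q), \pi(Q')) \le K N^{-\sigma} $$
holds for at least a fraction $1-\epsilon$ of the cubes $Q' \in X$ that meet $T$ and satisfy $\Dist(Q,Q') \le K^{-1} N^\sigma$.
\end{enumerate}
\end{theorem}

Here $\Dist$ may be read as the distance between the cubes or between their centers. Part (b) is the main theorem of \cite{G}, and part (a) is the planiness proposition that accompanies it. In \cite{G} it is also assumed that everything lies in a ball of radius $EN$, and that no point of $\RR^3$ belongs to more than $E\rho$ tubes. We need neither assumption. Guth suggested that the second one might be removable.

\subsection{Degree reduction}

Let $I \subset X \times \TT$ be the set of intersecting pairs. Let $c_Q$ be the center of $Q$, and let $B_Q$ be the ball of radius 3 around $c_Q$. By a \emph{random triple} $(Q,T,x)$ we mean a uniformly random pair $(Q,T) \in I$ together with a uniformly random point $x \in B_Q$.

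\begin{theorem} \label{degred}
Assume Hypotheses \ref{hyp}, and let $0 < \eta < 1$. There is a real polynomial $F$ with $\Deg F \lesssim E^4 \eta^{-2} N^{1-\sigma}$ such that, for a random triple,
$$ \Prob \left[\, |\nabla F(x)| \le \eta^2 |F(x)| \,\right] \lesssim \eta. $$
\end{theorem}

This takes the place of the degree reduction theorem of \cite{G}, which gives a polynomial of comparable degree whose zero set has area at least 1 in most cubes. We neither use nor reprove that statement.

\subsection{Simple examples}

The two examples in \cite{G} illustrate Theorem \ref{degred}. Suppose that $D = N^{1-\sigma}$ is an integer. If $X$ fills the box $[0,D] \times [0,N]^2$, then $F = x_1^D$ has $|\nabla F| \ge |F|$ on the whole box. Its zero set misses most of the cubes, but its level sets are the planes we want.

If $X$ fills the region $|x_3 - x_1x_2/N| \le D$, $|x_1|, |x_2| \le N$, we can take $F = (x_3 - x_1x_2/N)^D$. The level sets are doubly ruled, and their normals turn at rate about $1/N$. When $\sigma > 1/2$, this is faster than the rate $N^{-2\sigma}$ that we will prove. So the third direction in Hypotheses \ref{hyp} must be used.

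\subsection{Main ideas of the proof}

On any line, a polynomial $f$ of degree $D$ obeys $|f'| \le |f|/L$ outside a set of length $\lesssim DL$. If $D \approx N^{1-\sigma}$ and $L$ is a little smaller than $N^\sigma$, this set is a small part of a tube. Apply this to $F$ and to its first derivatives, and use $|F| \lesssim |\nabla F|$. Ignoring $E$ and $\eta$, we find that at a typical point of a tube with direction $v$,
$$ |\partial_v F| \lesssim L^{-1} |\nabla F|, \qquad |\partial_v \nabla F| \lesssim L^{-1} |\nabla F|, \qquad |\partial_v^2 F| \lesssim L^{-2} |\nabla F|. $$
The first inequality is planiness, with normal vector $n = \nabla F/|\nabla F|$. If all three inequalities hold in three separated directions, then linear algebra gives $|\partial_v n| \lesssim L^{-2}$. This last bound is a polynomial inequality of degree $\lesssim D$, so it typically persists for a length $L$ along the tube. Integrating it gives graininess.

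To construct $F$, we start with a polynomial $P$ that vanishes on the axes of some random tubes. A nearby zero does not force $|P| \lesssim |\nabla P|$, as the polynomials $1 - t^k$ show. It does force $|P|$ to be bounded by the $\ell^2$ norm of \emph{all} the derivatives of $P$ of positive order, with a constant independent of the degree. This is again a polynomial inequality, so it spreads along the other tubes. We take $F$ to be a random linear combination of $P$ and its derivatives.

The overall plan, degree reduction followed by a curvature bound from three directions, is that of \cite{G}. It goes back to the random sampling and flat point arguments for lines in \cite{GK} and \cite{EKS}. The remark that a polynomial inequality can switch only a few times on a line appears as motivation in the introduction of \cite{G}. What we add is the passage to level sets, the construction of $F$ from the derivatives of $P$, and the use of logarithmic derivatives. These replace the ham sandwich theorem, the integral geometry, and the whole analysis of the zero set in cubes, tube segments, and slices.

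\subsection{Organization of the paper}

Section 1 contains the one-variable estimate. Section 2 proves Theorem \ref{degred}, and Section 3 proves Theorem \ref{main}.

\section{A substitute for the vanishing lemma}

All polynomials in this paper are real. The sign of a real number is $-1$, $0$, or $1$.

\begin{definition}
Let $L > 0$ and let $v$ be a unit vector. A polynomial $f$ on $\RR^3$ is $L$-steady at $x$ in the direction $v$ if $|\partial_v f(x)| \le |f(x)|/L$ and the sign of $f(x+tv)$ is constant for $|t| \le L$.
\end{definition}

\begin{lemma} \label{line}
If $\Deg f \le d$, then on each line parallel to $v$, the points where $f$ is not $L$-steady in the direction $v$ have total length at most $(2\pi + 2) dL$.
\end{lemma}

The bound on the derivative here is classical. For polynomials with real roots it goes back to Boole; see \cite{L}, \cite{MF}, and \cite[Section 5.6]{BE} for results of this kind. We follow the standard complex-variable proof of Kolmogorov's weak-type inequality.

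\begin{proof}
Let $p(t)$ be the restriction of $f$ to the line. If $p$ is constant, every point is steady. Otherwise let $z_1, \dots, z_k$ be its complex roots, with multiplicity, so that $k \le d$. The sign condition fails only within distance $L$ of a real root, and so on a set of length at most $2dL$.

Let $w_j$ be whichever of $z_j, \bar z_j$ lies in the closed lower half-plane, and put
$$ g(z) = \sum_{j=1}^k \frac{iL}{z - w_j}, \qquad \phi = \frac{g}{1+g}. $$
Away from its poles, $g$ obeys $\re g \ge 0$ on the closed upper half-plane, and $\im g = L p'/p$ on $\RR$. The rational function $\phi$ is therefore bounded on the closed upper half-plane, and has no poles there. At infinity, $\phi(z) = ikL/z + O(|z|^{-2})$. Cauchy's theorem on large half-disks gives
$$ \int_\RR \re \phi(t) \, dt = \pi k L. $$
On $\RR$, the function
$$ \re \phi = \frac{|g|^2 + \re g}{|g|^2 + 2 \re g + 1} $$
is non-negative, and it is at least $1/2$ wherever $|g| \ge 1$. So the set where $L|p'| > |p|$ has length at most $2\pi dL$.
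\end{proof}

Let $X(T)$ be the set of cubes of $X$ meeting $T$. If $Q \in X(T)$, then $c_Q$ is within distance 2 of the axis of $T$. Counting $I$ in two ways gives
\begin{equation} \label{count}
N |\TT| \le |I| \le E \rho |X|.
\end{equation}

\begin{cor} \label{tube}
For each $T \in \TT$, let $f_T$ be a polynomial of degree at most $d$. For a random triple,
$$ \Prob \left[\, f_T \textrm{ is not $L$-steady at $x$ in the direction } v(T) \,\right] \lesssim dL/N. $$
\end{cor}

\begin{proof}
Let $S_T \subset \RR^3$ be the set where $f_T$ is not $L$-steady in the direction $v(T)$. The balls $B_Q$ with $Q \in X(T)$ have bounded overlap, and they lie within distance 5 of the axis of $T$. By Lemma \ref{line} and Fubini's theorem, $\sum_{Q \in X(T)} \Vol(B_Q \cap S_T) \lesssim dL$. Now sum over $T$ and divide by $|I| \ge N|\TT|$.
\end{proof}

\section{Degree reduction for level sets}

In this section we prove Theorem \ref{degred}. Step 1 finds about $D^2$ tubes that cross most other tubes at frequent intervals. Step 2 finds a polynomial inequality that holds near these tubes, and Step 3 spreads it to most of $X$. Step 4 converts it to an inequality for the gradient.

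\begin{proof}[Proof of Theorem \ref{degred}]
Step 1. Fix $T \in \TT$ and consider any $k$ cubes of $X(T)$. Each of them meets at least $\rho/E$ tubes making an angle at least $1/E$ with $T$. Each such tube meets $\lesssim E$ cubes of $X(T)$, because these cubes lie within distance 3 of both axes, in a region of volume $\lesssim E$. So $\gtrsim k \rho E^{-2}$ different tubes meet at least one of our $k$ cubes. By \eqref{count}, these tubes make up at least a fraction $\beta k$ of $\TT$, where
$$ \beta = c_0 E^{-3} N / |X| $$
and $c_0 > 0$ is an absolute constant. Taking all of $X(T)$ shows that $\beta N \le 1$. Hence
$$ D := \left\lceil \frac{E}{\eta^2 \beta N} \right\rceil \lesssim E^4 \eta^{-2} N^{1-\sigma}. $$

Cut the axis of each tube $T$ into intervals of length $\ell = \eta N/D$. Divide $X(T)$ into \emph{blocks} according to the interval containing the projection of $c_Q$. These projections lie in a segment of length $EN + 2$, so $T$ has $\lesssim ED/\eta$ blocks.

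Choose $m = \lceil D^2/6 \rceil$ tubes from $\TT$, uniformly and independently. Call a block \emph{missed} if none of its cubes meets a chosen tube. A block of $k$ cubes is missed with probability at most $e^{-\beta k m}$, and $k e^{-\beta k m} \le 1/(\beta m)$. So for each $T$, the expected number of cubes in missed blocks of $T$ is
$$ \lesssim \frac{ED}{\eta} \cdot \frac{1}{\beta D^2} \le \eta N. $$
By \eqref{count}, we can fix the chosen tubes so that only $\lesssim \eta |I|$ pairs $(Q,T) \in I$ have $Q$ in a missed block of $T$.

\smallskip

Step 2. Vanishing on a line imposes $D+1$ linear conditions on a polynomial of degree at most $D$. Since $m(D+1) < \binom{D+3}{3}$, some non-zero $P$ of degree at most $D$ vanishes on the axes of all the chosen tubes. Define
$$ J(x) = \Big( \sum_{|\alpha| \ge 1} |\partial^\alpha P(x)|^2 \Big)^{1/2}, \qquad f = e^{54} J^2 - P^2. $$
Then $f$ is a polynomial of degree at most $2D$. Since $P$ is not constant, one of the derivatives in this sum is a non-zero constant, and so $J > 0$ everywhere. If $P(x+y) = 0$ and $|y| \le 9$, Taylor's formula gives
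$$ |P(x)| \le J(x) \sum_{|\alpha| \ge 1} \frac{9^{|\alpha|}}{\alpha!} < e^{27} J(x). $$
Thus $f > 0$ at every point within distance 9 of a chosen axis.

\smallskip

Step 3. Take a random triple $(Q,T,x)$. By Step 1 and Corollary \ref{tube}, with probability $1 - O(\eta)$ the block of $T$ containing $Q$ is not missed, and $f$ is $\ell$-steady at $x$ in the direction $v(T)$. We claim that $f(x) > 0$ in this case.

Some cube $Q'$ in the block meets a chosen tube. Let $b, b'$ be the projections of $c_Q, c_{Q'}$ to the axis of $T$, and put $x' = x + b' - b$. Then $|x' - b'| = |x - b| \le 5$ and $|b' - c_{Q'}| \le 2$, and $c_{Q'}$ is within distance 2 of a chosen axis. So $f(x') > 0$ by Step 2. Since $x' = x + t v(T)$ with $|t| \le \ell$, steadiness gives $f(x) > 0$.

\smallskip

Step 4. Let $g_\alpha$ be independent standard Gaussian variables, and put
$$ F = \sum_{|\alpha| \le D} g_\alpha \, \partial^\alpha P. $$
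Fix a point $x$ with $f(x) > 0$. Then $F(x)$ is a centered Gaussian with variance $P(x)^2 + J(x)^2 \lesssim J(x)^2$. So $|F(x)| \le J(x)/\eta$ with probability $1 - O(\eta)$.

The variances of the three Gaussians $\partial_i F(x)$ add up to at least $J(x)^2$, so one of them has variance at least $J(x)^2/3$. Its density is $\lesssim 1/J(x)$, and hence $|\nabla F(x)| > \eta J(x)$ with probability $1 - O(\eta)$.

When both events occur, $|\nabla F(x)| > \eta^2 |F(x)|$. By Step 3 and Fubini's theorem, we can fix the $g_\alpha$ so that this inequality holds for a random triple with probability $1 - O(\eta)$. Finally, $\Deg F \le D$.
\end{proof}

\section{Planiness and graininess estimates}

We first bound the curvature of a level set at a single point. Then we check that this bound applies at most points of most cubes, and we integrate it along the tubes. Wherever $\nabla F \ne 0$, we write $n = \nabla F/|\nabla F|$.

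\subsection{Pointwise curvature bounds}

A smooth surface containing three lines through a point is flat at that point. The next lemma is an approximate form of this fact.

\begin{lemma} \label{curv}
Let $L > 0$ and $0 < \theta \le 1/(8E)$, and let $F$ be a polynomial with $\nabla F(x) \ne 0$. Consider unit vectors $v$ which obey, at $x$,
\begin{equation} \label{three}
|\partial_v F| \le \theta |\nabla F|, \qquad |\partial_v \nabla F| \le L^{-1} |\nabla F|, \qquad |\partial_v^2 F| \le \theta L^{-1} |\nabla F|.
\end{equation}
\begin{enumerate}
\item[(i)] If two such vectors $v_1, v_2$ make an angle at least $1/E$, then their span makes an angle $\lesssim E\theta$ with the plane $n(x)^\perp$.
\item[(ii)] If three such vectors $v_1, v_2, v_3$ make pairwise angles at least $1/E$, then
$$ |\partial_{v_1} n(x)| < \kappa := 1000 E^3 \theta / L. $$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n = n(x)$, and let $H$ be the Hessian of $F$ at $x$ divided by $|\nabla F(x)|$. Then \eqref{three} says that
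$$ |n \cdot v_i| \le \theta, \qquad |Hv_i| \le 1/L, \qquad |v_i \cdot Hv_i| \le \theta/L. $$
For $i \ne j$ we have $|v_i \times v_j| \ge 1/(2E)$, while
$$ |n \times (v_i \times v_j)| = |(n \cdot v_j) v_i - (n \cdot v_i) v_j| \le 2\theta. $$
This proves (i). It also shows that the numbers
$$ a_1 = n \cdot (v_2 \times v_3), \qquad a_2 = n \cdot (v_3 \times v_1), \qquad a_3 = n \cdot (v_1 \times v_2) $$
satisfy $1/(4E) \le |a_i| \le 1$.

Put $w_i = a_i v_i$ and $w = w_1 + w_2 + w_3$. By Cramer's rule, $w = \det(v_1,v_2,v_3)\, n$, and so $|w| = |w \cdot n| \le 3\theta$. Since $H$ is symmetric,
$$ w \cdot H(w_1 + w_2 - w_3) = 2 w_2 \cdot Hw_1 + w_1 \cdot Hw_1 + w_2 \cdot Hw_2 - w_3 \cdot Hw_3. $$
In absolute value, the left side is at most $9\theta/L$ and each of the last three terms is at most $\theta/L$. Therefore $|w_2 \cdot Hw_1| \le 6\theta/L$, and $|v_2 \cdot Hv_1| \le 96 E^2 \theta/L$.

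Now let $u = \partial_{v_1} n(x) = Hv_1 - (n \cdot Hv_1) n$. The bounds above give $|u \cdot v_j| \le 97 E^2 \theta/L$ for $j = 1, 2$, and $u \cdot n = 0$. Expanding $u$ in the basis dual to $v_1, v_2, n$, we get
$$ a_3 u = (u \cdot v_1)\, v_2 \times n + (u \cdot v_2)\, n \times v_1. $$
Hence $|u| \le 776 E^3 \theta/L < \kappa$.
\end{proof}

\subsection{Reasonable points and cubes}

Assume Hypotheses \ref{hyp}, and let $0 < \epsilon < 1$. We set
$$ \delta = \frac{c_1 \epsilon^2}{E}, \qquad \eta = \delta^2, \qquad L = \frac{\eta^3 N^\sigma}{E^4}, \qquad \theta = \frac{1}{\eta^2 L}, \qquad K = \frac{C_1 E^7}{\eta^5}, \qquad r = \frac{N^\sigma}{K}. $$
Here $c_1 < 1$ is a small absolute constant and $C_1 \ge 16$ is a large one. Thus $K$ is a constant multiple of $E^{17} \epsilon^{-20}$, and $K N^{-\sigma} = C_1 E^3 \theta$. The implicit constants below do not depend on $c_1$ or $C_1$.

If $K N^{-\sigma} \ge 2$, Theorem \ref{main} holds for any choice of planes. So we may assume that $K N^{-\sigma} < 2$, and then
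\begin{equation} \label{small}
\theta \le 1/(8E), \qquad r + 2 \le 5r \le L.
\end{equation}

Let $F$ be given by Theorem \ref{degred}, and let $\kappa$ be as in Lemma \ref{curv}. For a unit vector $v$, define the polynomial
$$ G_v = \kappa^2 |\nabla F|^4 - |\nabla F \times \partial_v \nabla F|^2. $$
Its degree is at most $4 \Deg F$. Since $|\partial_v n| = |\nabla F \times \partial_v \nabla F| / |\nabla F|^2$, it is positive exactly where $\nabla F \ne 0$ and $|\partial_v n| < \kappa$.

A point $x$ is \emph{reasonable for $T$} if $|\nabla F(x)| > \eta^2 |F(x)|$ and, with $v = v(T)$, the six polynomials
$$ F, \quad \partial_1 F, \quad \partial_2 F, \quad \partial_3 F, \quad \partial_v F, \quad G_v $$
are $L$-steady at $x$ in the direction $v$. At such a point \eqref{three} holds. Indeed, steadiness of $F$ gives $|\partial_v F| \le |F|/L \le \theta |\nabla F|$. Steadiness of the $\partial_i F$ gives the second inequality, and steadiness of $\partial_v F$ gives the third. By Theorem \ref{degred} and Corollary \ref{tube}, a random triple obeys
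\begin{equation} \label{rare}
\Prob \left[\, x \textrm{ is not reasonable for } T \,\right] \lesssim \eta + (\Deg F) L/N \lesssim \eta.
\end{equation}

A pair $(Q,T) \in I$ is \emph{reasonable} if the points that are not reasonable for $T$ fill at most $1/1000$ of $B_Q$. A cube $Q$ is \emph{reasonable} if at least a fraction $1 - \delta$ of the pairs containing it are reasonable. A pair is \emph{very reasonable} if both the pair and its cube are reasonable.

By \eqref{rare} and Markov's inequality, $\lesssim \delta^2 |I|$ pairs are unreasonable. It follows that $\lesssim \delta |I|$ pairs contain an unreasonable cube. Each cube belongs to at least $\rho$ pairs, so using \eqref{count} we get
\begin{equation} \label{few}
\# \{ \textrm{pairs that are not very reasonable} \} \lesssim \delta |I|, \qquad \# \{ \textrm{unreasonable cubes} \} \lesssim \delta E |X|.
\end{equation}

Since $\delta < 1/E$, item (3) of Hypotheses \ref{hyp} gives the following.
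\begin{itemize}
\item[$(*)$] Given a reasonable cube $Q$ and two unit vectors, there is a reasonable pair $(Q,T)$ such that $T$ makes an angle at least $1/E$ with both vectors.
\end{itemize}
For each reasonable cube $Q$, use $(*)$ to fix two reasonable pairs $(Q, T_Q')$ and $(Q, T_Q'')$ whose tubes make an angle at least $1/E$. We define $\pi(Q)$ to be the plane through $c_Q$ parallel to these two tubes. For the other cubes, $\pi(Q)$ is any plane through $c_Q$.

\begin{lemma} \label{most}
Let $(Q,T)$ be very reasonable, and let $v = v(T)$. Outside an exceptional set filling at most $1/200$ of $B_Q$, every $x \in B_Q$ has these properties:
\begin{enumerate}
\item[(i)] $n(x+tv)$ is defined and $|n(x+tv) - n(x)| \lesssim E^3 \theta$ for all $|t| \le L$;
\item[(ii)] $|v \cdot n(x)| \le \theta$ and $\Angle(\pi(Q), n(x)^\perp) \lesssim E\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(*)$, there are reasonable pairs $(Q,T_2)$ and $(Q,T_3)$ such that $T, T_2, T_3$ make pairwise angles at least $1/E$. Outside a set filling at most $5/1000$ of $B_Q$, the point $x$ is reasonable for all five tubes $T, T_2, T_3, T_Q', T_Q''$.

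For such $x$, Lemma \ref{curv}(ii) applied to $T, T_2, T_3$ gives $G_v(x) > 0$. Since $G_v$ is steady at $x$, we have $G_v(x+tv) > 0$ for all $|t| \le L$. So $n$ is defined and $|\partial_v n| < \kappa$ on this whole segment. Integrating gives (i), because $\kappa L = 1000 E^3 \theta$. Part (ii) follows from \eqref{three} and from Lemma \ref{curv}(i) applied to $T_Q', T_Q''$.
\end{proof}

By Lemma \ref{most}(ii), $\Angle(v(T), \pi(Q)) \lesssim E\theta$ for every very reasonable pair. Together with \eqref{few} and the definition of a reasonable cube, this proves Theorem \ref{main}(a), provided that $c_1$ is small and $C_1$ is large.

\subsection{The end of the proof}

We compare the planes at two cubes by joining the cubes with a segment parallel to the tube.

\begin{prop} \label{compare}
If $(Q,T)$ and $(Q',T)$ are very reasonable and $\Dist(Q,Q') \le r$, then
$$ \Angle(\pi(Q), \pi(Q')) \le K N^{-\sigma}. $$
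\end{prop}

\begin{proof}
Let $b, b'$ be the projections of $c_Q, c_{Q'}$ to the axis of $T$. By \eqref{small}, $|b - b'| \le r + 2 \le L$. The unit ball around $b$ lies in $B_Q$, so the exceptional set of Lemma \ref{most} fills at most $27/200 < 1/2$ of it. The same holds for $b'$ and $Q'$. Hence there is a vector $y$ with $|y| \le 1$ such that $x = b + y$ is not exceptional for $(Q,T)$ and $x' = b' + y$ is not exceptional for $(Q',T)$. Since $x' = x + t v(T)$ with $|t| \le L$, Lemma \ref{most} shows that each of
$$ \Angle(\pi(Q), n(x)^\perp), \qquad \Angle(n(x)^\perp, n(x')^\perp), \qquad \Angle(n(x')^\perp, \pi(Q')) $$
is $\lesssim E^3 \theta$. Their sum is at most $C_1 E^3 \theta = K N^{-\sigma}$ when $C_1$ is large.
\end{proof}

It remains to count. Fix $T$, and let $Y$ be the set of $Q \in X(T)$ for which $(Q,T)$ is not very reasonable. For $Q \in X(T)$, let
$$ W(Q) = \{ Q' \in X(T) : \Dist(Q,Q') \le r \}. $$
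By \eqref{small}, the centers of the cubes of $W(Q')$ lie in a ball of radius $5r$. So $W(Q')$ splits into $O(1)$ groups, each having its centers within distance $r$ of one another. If $Q$ belongs to one of these groups, then $W(Q)$ contains the whole group. Therefore $\sum_{Q \in W(Q')} 1/|W(Q)| \lesssim 1$, and
$$ \sum_{Q \in X(T)} \frac{|W(Q) \cap Y|}{|W(Q)|} = \sum_{Q' \in Y} \, \sum_{Q \in W(Q')} \frac{1}{|W(Q)|} \lesssim |Y|. $$
Discard the pair $(Q,T)$ if $Q \in Y$ or if $|W(Q) \cap Y| > \epsilon |W(Q)|$. This discards $\lesssim |Y|/\epsilon$ pairs containing $T$. By \eqref{few}, the total over all tubes is $\lesssim \delta |I|/\epsilon$, and so it is at most $\epsilon |I|$ when $c_1$ is small. For each remaining pair $(Q,T)$, Proposition \ref{compare} applies to at least a fraction $1 - \epsilon$ of the cubes $Q' \in W(Q)$. This proves Theorem \ref{main}(b). \qed

\end{document}
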